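\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{How Far Can Geodesics in an Extra Dimension Extend the Cosmological Horizon?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much the horizon on an expanding three-brane can be enlarged by signals that cross a fifth dimension. Let the brane have tension $6M_5^3/\ell$, initial scale factor $a_i$ and photon horizon $\tau$. We prove that signals cover a comoving distance of at most $(\tau^2+2C\tau\ell/a_i)^{1/2}$ in every nonsingular, reflection symmetric bulk that shares the spatial symmetry of the brane, provided the null energy condition holds. The bulk may have any matter content and time dependence, and may end on a hidden brane. The coefficient $C$ is explicit. It is below $6.5$ for $\ell\le0.1$~mm and signals sent at least one five dimensional Planck time after the start. We also exhibit a decelerating brane in empty anti-de Sitter space that attains $C=1$, stays below the Planck density, and puts the entire last scattering surface in causal contact along smooth geodesics. The expansion needed to solve the horizon problem with shortcuts is thereby fixed to within two $e$-folds. An adiabatic radiation era falls short in every such bulk.
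\end{abstract}

\maketitle

\section{Introduction}

The microwave background has nearly the same temperature in all directions, although in a decelerating universe most parts of the sky had no time to exchange light before it was released. Write the metric as $ds^2=dt^2-a^2(t)d{\bf x}^2$, with $a=1$ today. The comoving radius of the last scattering surface and the photon horizon at decoupling are
\begin{equation}
L_o=\int_{t_{dec}}^{t_0}\frac{dt}{a}\simeq 14\ {\rm Gpc},\qquad
\tau=\int_{t_i}^{t_{dec}}\frac{dt}{a}\simeq 0.28\ {\rm Gpc},
\label{sizes}
\end{equation}
where $t_i$ is the time from which classical gravity applies. The horizon problem is the inequality $\tau\ll L_o$. Inflation \cite{guth} removes it by enlarging $\tau$.

If our universe is a 3-brane, there is a second horizon: the largest comoving distance $D$ between brane events that a signal through the bulk can connect. Chung and Freese \cite{cf} proposed that $D>L_o$ could hold without inflation. In their homogeneous model,
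\begin{equation}
ds^2=dt^2-e^{-2ku}a^2(t)\,d{\bf x}^2-du^2 ,
\label{cfmetric}
\end{equation}
a signal gains a factor of about $e^{kL}$ by running along a hidden brane at $u=L$. It has to scatter twice on that brane, whose stress tensor violates the null energy condition. Their expanding example with smooth geodesics is not homogeneous.

Later work examined particular solutions of the Einstein equations. Ishihara \cite{ishihara} showed that matter on a brane produces shortcuts, and that in anti-de Sitter (AdS) space there is no horizon if one extrapolates to the singularity. Caldwell and Langlois \cite{cl} computed $D$ in empty AdS. They found it far too small for a radiation era starting at the five dimensional Planck density, and left other bulks open. Davis, Rhodes and Vernon \cite{drv} also found no solution with a bulk Weyl term or a second brane. Abdalla and Casali \cite{ac} noted that a large enough initial redshift would suffice, but reached it by inflation or by exceeding the Planck density. Large gains are known with induced gravity on the brane \cite{lue} and for a brane moving around a flat circle \cite{greene}.

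The null energy condition is known to obstruct shortcuts in static compactifications \cite{gubser} and between points at the conformal boundary of AdS \cite{gaowald}. On a cosmological brane, however, shortcuts do exist, and what matters is their size. We know of no earlier bound on that size which is independent of the bulk solution.

In this paper we derive such a bound. Let $\kappa^2=M_5^{-3}$ be the five dimensional gravitational coupling, and let our brane carry a tension $\sigma=6/(\kappa^2\ell)$ together with matter of nonnegative density. Under the assumptions listed in Section \ref{sec:reduce}, a signal sent a conformal time $\delta$ after $t_i$ obeys
\begin{equation}
D^2\le\tau^2+2C\,\tau\,\frac{\ell}{a_i},\qquad
C=\frac23+\left[4\ln\max\left(3,\frac{\ell}{a_i\delta}\right)\right]^{1/3}.
\label{main}
\end{equation}
Nothing on the right hand side refers to the bulk. We also give a homogeneous, non-inflationary solution of the horizon problem that needs neither a hidden brane nor a violation of the null energy condition, and for which $D^2\simeq\tau^2+2\tau\ell/a_i$. No allowed bulk can improve on it by more than the replacement $\ell\to C\ell$.

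Section \ref{sec:example} presents the example. In Section \ref{sec:reduce} we reduce the general problem to two dimensions, and in Section \ref{sec:bound} we prove Eq.~(\ref{main}). Section \ref{sec:physical} draws the cosmological consequences, and Section \ref{sec:conclude} concludes.

\section{Horizon Extending Metrics}

\subsection{4+1 Dimensional Example with Smooth Geodesics}
\label{sec:example}

Take two copies of the region $z\ge z_b(T)$ of AdS space,
\begin{equation}
ds^2=\frac{\ell^2}{z^2}\left(dT^2-dz^2-d{\bf x}^2\right),
\label{ads}
\end{equation}
joined along a single brane \cite{rs}. Given $a(t)$, let $d\eta=dt/a$ and $H=\dot a/a$, and define $\xi$ by $\ell H=\sinh\xi$. The trajectory
\begin{equation}
z_b=\ell/a,\qquad dz_b=-\sinh\xi\,d\eta,\qquad dT=\cosh\xi\,d\eta
\end{equation}
has induced metric $a^2(d\eta^2-d{\bf x}^2)$. The junction conditions hold exactly if the total density and pressure of the brane satisfy \cite{junction}
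\begin{equation}
\rho=\sigma\cosh\xi,\qquad \dot\rho=-3H(\rho+P).
\label{friedmann}
\end{equation}
For $\ell H\ll1$ the first relation is the usual Friedmann equation $\rho-\sigma=3M_4^2H^2$, with $M_4^2=M_5^3\ell$.

We choose
\begin{equation}
a\propto t^{p},\qquad \tfrac23<p<1,\qquad t_i\le t\le t_r ,
\end{equation}
so that $\ddot a<0$. Using $\dot H=-H^2/p$ in Eq.~(\ref{friedmann}), we find that the brane matter has equation of state
\begin{equation}
1+w=\frac{\rho+P}{\rho-\sigma}=\frac{1+{\rm sech}\,\xi}{3p}.
\end{equation}
Thus $-2/3<w<0$, and the dominant energy condition holds. A canonical scalar field $\Phi$ supplies this matter by the usual reconstruction \cite{em}. One sets $\dot\Phi^2=\rho+P$, which makes $\Phi(t)$ monotonic, and defines its potential to be $\rho-\sigma-\dot\Phi^2/2>0$. The field equation then follows from energy conservation. At $t_r$ the field decays into radiation, and the standard history follows. We describe the decay only as a smooth, rapid rise of $w$ to $1/3$.

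The null geodesics of Eq.~(\ref{ads}) are straight lines. Since $\dot H<0$, the slope $dz_b/dT=-\tanh\xi$ increases, and so $z_b(T)$ is strictly convex. Every chord of the trajectory therefore lies in the bulk. It is the projection of a smooth null geodesic that covers a distance $(\Delta T^2-\Delta z^2)^{1/2}$. This gives the formula of Caldwell and Langlois \cite{cl}, which we write as
\begin{equation}
D^2=\tilde\tau^2+2\tilde\tau\,\ell\left(\frac1{a_i}-\frac1{a_{dec}}\right),\qquad
\tilde\tau=\int_{\eta_i}^{\eta_{dec}}e^{-\xi}\,d\eta .
\label{adsD}
\end{equation}
Because $1-\ell H\le e^{-\xi}\le1$, our history has
\begin{equation}
(1-\ell H_r)(\eta_{dec}-\eta_r)\le\tilde\tau\le\tau,\qquad
\eta_r-\eta_i<\frac{p}{1-p}\,\frac1{a_rH_r},\qquad
\frac{\ell}{a_i}=\frac{\ell}{a_r}\left(\frac{H_i}{H_r}\right)^{p}.
\end{equation}

For definiteness take $\ell=1\,\mu$m, so that $M_5\simeq1.05\times10^9$~GeV. Start at $H_i=10^6$~GeV, where $\rho\simeq6\times10^{-3}M_5^4$, and reheat to $10$~MeV, before nucleosynthesis. Then $H_r\simeq4.5\times10^{-23}$~GeV and $1/a_r\simeq6\times10^{10}$. For $p=7/8$ we have $\ell H_r\simeq2\times10^{-13}$, $\eta_r-\eta_i\lesssim60$~pc and $\ell/a_i\simeq1.2\times10^4$~Gpc. The photon horizon keeps its usual value, and Eq.~(\ref{adsD}) reduces, to better than a part in $10^6$, to
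\begin{equation}
D^2=\tau^2+2\tau\frac{\ell}{a_i}.
\label{attain}
\end{equation}
This gives $D\simeq80$~Gpc, well above the diameter $2L_o$. By continuity, every smaller distance is covered by a single smooth geodesic that returns before decoupling. With the other parameters fixed, $D>L_o$ whenever $p\ge0.83$.

\subsection{Reduction of a General Bulk to 1+1 Dimensions}
\label{sec:reduce}

We now ask whether another bulk could do much better. Consider a five dimensional metric invariant under translations and rotations of ${\bf x}$, and under reflection in our brane. Label each point by the conformal times $\eta-y$ and $\eta+y$ at which the light rays through it at fixed ${\bf x}$ leave and reach our brane. The metric is then
\begin{equation}
ds^2=R^2(\eta,y)\left[d\hat s^2-d{\bf x}^2\right],\qquad
d\hat s^2=\Omega^2(\eta,y)\,(d\eta^2-dy^2),
\label{general}
\end{equation}
with $R(\eta,0)=a$ and $\Omega(\eta,0)=1$. The bulk may end on a hidden brane, also reflection symmetric, along a smooth timelike curve $y=Y(\eta)>0$. We fix an interval $[\eta_i,\eta_f]$ of length $\tau$ and make three assumptions.

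\begin{enumerate}
\item[(A1)] $R$ and $\Omega$ are smooth and positive on the part of the bulk with $0\le y\le\min(\eta-\eta_i,\eta_f-\eta)$. This compact region is the one that returning signals can visit. Singularities elsewhere are allowed.
\item[(A2)] The Einstein equations and the null energy condition hold. That is, ${\cal R}_{MN}k^Mk^N\ge0$ for all null $k^M$ in the bulk, and $\rho+P\ge0$ on each brane.
\item[(A3)] On our brane $H\ge0$ and $H+\kappa^2\rho/6\ge1/\ell$ for a constant $\ell>0$.
\end{enumerate}

An expanding brane with $\rho\ge\sigma=6/(\kappa^2\ell)$ satisfies (A3). We assume no Friedmann equation. Energy may flow between branes and bulk, and the hidden brane may have negative tension.

A causal curve obeys $|d{\bf x}|\le d\hat s$, with equality when it is null. Hence the horizon $D(\eta_1,\eta_2)$ between two brane times is the greatest $\hat s$-length of a causal curve from $(\eta_1,0)$ to $(\eta_2,0)$:
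\begin{equation}
D(\eta_1,\eta_2)=\sup\int_{\eta_1}^{\eta_2}\Omega\sqrt{1-y'^2}\,d\eta .
\label{length}
\end{equation}
A prime denotes $d/d\eta$. The supremum includes paths with corners and paths along either brane, such as those of Ref.~\cite{cf}. Our claim is that (A1)--(A3) imply Eq.~(\ref{main}) for $D=D(\eta_i+\delta,\eta_f)$ and any $0<\delta<\tau$.

The Israel conditions at $y=0$ read \cite{cf,junction}
\begin{equation}
\partial_y\ln R=-\frac{\kappa^2}{6}a\rho,\qquad
\partial_y\ln\Omega=\frac{\kappa^2}{2}a(\rho+P)\equiv A\ge0 .
\label{israel}
\end{equation}
The second says that, in the metric $d\hat s^2$, our brane has acceleration $A$ directed into the bulk. The same local statement holds for the hidden brane. We need three properties of the longest curves. They are familiar for spacetimes without boundary \cite{bee,he}, and we verify them here in the presence of the branes.

\medskip
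\noindent{\it (a) A longest curve exists and is a smooth timelike geodesic of $d\hat s^2$. Either it is a segment of our brane, or it leaves and returns transversally and touches no brane in between.}

The graphs with $|y'|\le1$ form a compact set under uniform convergence. The integral in Eq.~(\ref{length}) is upper semicontinuous on this set, because its integrand is concave in $y'$. The supremum is therefore attained.

Extend $\Omega$ smoothly a little beyond the region in (A1). Geodesics satisfy
\begin{equation}
y''=F(\eta,y,y')\equiv-(1-y'^2)\left(\partial_y\ln\Omega+y'\partial_\eta\ln\Omega\right).
\label{geodesic}
\end{equation}
The signs of the brane accelerations give $F(\eta,0,0)\le0$ and $Y''\le F(\eta,Y,Y')$. Let $\chi=y$ or $\chi=Y-y$ be the gap between a causal geodesic and a nearby brane. By the mean value theorem,
\begin{equation}
\chi''+c_1\chi'+c_0\chi\le0
\end{equation}
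with bounded coefficients. The maximum principle \cite{pw} has two consequences. On a short enough interval, $\chi\ge0$ at the ends implies $\chi\ge0$ throughout. Also, a nonnegative $\chi$ with $\chi=\chi'=0$ at one point vanishes identically.

Two nearby points of a longest curve are joined in the extended metric by a unique longest causal curve, which is a geodesic. By the first consequence this geodesic stays in the bulk, so our curve coincides with it. The whole curve is thus a smooth geodesic. It is timelike since its length is at least $\eta_2-\eta_1$. By the second consequence it cannot be tangent to a brane without lying in it. This proves (a).

\medskip
Fix $\eta_1$, and write $D(\eta)=D(\eta_1,\eta)$. For each arrival time $\eta$ choose a longest curve. Define its rapidities $\varphi(\eta)\ge0$ and $\psi(\eta)\ge0$ by $y'=\tanh\varphi$ at emission and $y'=-\tanh\psi$ at arrival.

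\medskip
\noindent{\it (b) The function $\varphi(\eta)$ is nondecreasing.}

Suppose that $\eta<\tilde\eta$ but $\varphi(\eta)>\varphi(\tilde\eta)$. The first curve starts above the second and is back at $y=0$ at time $\eta$, so the two meet at some time in $(\eta_1,\eta]$. Being distinct solutions of Eq.~(\ref{geodesic}), they meet at a nonzero angle. Their initial arcs have equal length, since both are longest. Following the first to the meeting point and then the second gives a longest curve with a corner, contrary to (a).

\medskip
\noindent{\it (c) $D(\eta)$ is absolutely continuous, $D'=\cosh\psi$ almost everywhere, and $\cosh\psi+K\eta$ is nondecreasing for some constant $K$.}

Dilate the longest curve that arrives at $\eta$ about its initial point, in the $(\eta,y)$ plane, by a factor $\gamma$ close to one. Slopes are unchanged, and by (a) the new curve avoids the hidden brane. It arrives at $\eta_1+\gamma(\eta-\eta_1)$ and has length
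\begin{equation}
\gamma\int_0^{\eta-\eta_1}\Omega\bigl(\eta_1+\gamma q,\ \gamma\,y(\eta_1+q)\bigr)\sqrt{1-y'(\eta_1+q)^2}\;dq .
\end{equation}
Since $q$ and $y$ are at most $\eta-\eta_1$, the second derivative in $\gamma$ is bounded in magnitude by $K(\eta-\eta_1)^2$, with $K$ independent of $\eta$. So at each point $D$ is touched from below by a smooth function whose second derivative is at least $-K$. By the first variation formula, its slope there is $\cosh\psi$.

These functions make $D$ lower semicontinuous, and the compactness used in (a) makes it upper semicontinuous. Also $D\to0$ as $\eta\to\eta_1$. It follows that $D+K\eta^2/2$ is continuous and convex, with subgradient $\cosh\psi+K\eta$. This proves (c).

Dilating about the final point instead shows that $D(\eta_1,\eta_2)$ is absolutely continuous in $\eta_1$, with
\begin{equation}
\partial D/\partial\eta_1=-\cosh\varphi\quad\hbox{almost everywhere.}
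\label{emit}
\end{equation}

\subsection{Generalization of the AdS Horizon to a Bound for Every Bulk}
\label{sec:bound}

As in Refs.~\cite{gaowald,olum}, we apply the Raychaudhuri equation to the fastest signals. A returning beam is expanding when it reaches our brane, because $R$ grows toward a brane of positive density. Focusing limits how fast it can expand. We turn this into a lower bound on the range of emission directions that a shortcut uses up, and then integrate over arrival times.

Fix $\eta_1<\eta_2$ in $[\eta_i,\eta_f]$, and set $a_1=a(\eta_1)$ and $z_1=\ell/a_1$. By (b), $\varphi$ is differentiable at almost every arrival time. Take such a time $\eta$ at which $\psi>0$.

The geodesics that leave $(\eta_1,0)$ with rapidity $\alpha$ near $\varphi(\eta)$ return transversally. Their first return time $h(\alpha)$, their length and their arrival rapidity are therefore smooth in $\alpha$. Since $\varphi$ is continuous at $\eta$, we have $h(\varphi(\tilde\eta))=\tilde\eta$ for $\tilde\eta$ near $\eta$. Hence $\varphi'(\eta)>0$, and $D$ and $\psi$ are differentiable at $\eta$.

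Let $x$ be the $\hat s$-length along these geodesics, so that
\begin{equation}
d\hat s^2=dx^2-j^2(x,\alpha)\,d\alpha^2,\qquad j=x+O(x^3).
\end{equation}
A longest geodesic has no conjugate point in its interior \cite{he}, so $j>0$ on it for $0<x<D$. At arrival its unit tangent and normal are
\begin{equation}
v=\cosh\psi\,\partial_\eta-\sinh\psi\,\partial_y,\qquad
v_\perp=-\sinh\psi\,\partial_\eta+\cosh\psi\,\partial_y .
\end{equation}
The tangent to our brane can be written in two ways,
\begin{equation}
\partial_\eta=\cosh\psi\;v+\sinh\psi\;v_\perp=D'\,v+j\varphi'\,v_\perp .
\end{equation}
The covariant derivative of $v$ along the brane is therefore $\sinh\psi\,(\partial_xj/j)\,v_\perp$. It also equals $(A-\psi')v_\perp$, because $\hat\nabla_\eta\partial_\eta=A\,\partial_y$ and $\hat\nabla_\eta\partial_y=A\,\partial_\eta$ at $y=0$. Thus, at arrival,
\begin{equation}
j=\frac{\sinh\psi}{\varphi'},\qquad
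\frac{\partial_xj}{j}=\frac{A-\psi'}{\sinh\psi}.
\label{jacobi}
\end{equation}

Now return to five dimensions. Setting ${\bf x}=x\,{\bf n}$, with ${\bf n}$ a constant unit vector, lifts each geodesic to a null geodesic of Eq.~(\ref{general}) with affine parameter $d\lambda=R^2dx$. These rays lie on the light cone of the emission event. The cross section of the cone, per unit $d\alpha\,d^2{\bf n}$, is
\begin{equation}
r^3=R^3x^2j .
\end{equation}
With $\Sigma$ the shear, the Raychaudhuri equation and (A2) give
\begin{equation}
\frac{d^2r}{d\lambda^2}=-\frac r3\left(\Sigma_{MN}\Sigma^{MN}+{\cal R}_{MN}k^Mk^N\right)\le0 .
\end{equation}
Near the vertex $r\simeq a_1x\simeq\lambda/a_1$. Therefore $dr/d\lambda\le1/a_1$ all along the ray. Evaluating this at arrival with Eqs.~(\ref{israel}) and (\ref{jacobi}), we obtain
\begin{equation}
\left(\frac{D^2\sinh\psi}{\varphi'}\right)^{1/3}
\left[H\cosh\psi+\frac{\kappa^2\rho}{6}\sinh\psi+\frac{2}{3aD}+\frac{A-\psi'}{3a\sinh\psi}\right]\le\frac1{a_1}.
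\label{focus}
\end{equation}
Only quantities measured on our brane remain. In empty AdS this is an equality.

By (A3), the first two terms in the bracket sum to at least $\ell^{-1}\sinh\psi$. Dropping the nonnegative terms that contain $1/D$ and $A$, we find
\begin{equation}
D^2\sinh^4\!\psi\;S_+^3\le z_1^3\,\varphi',\qquad
S\equiv1-\frac{\ell\,\psi'}{3a\sinh^2\psi},
\label{key}
\end{equation}
where $S_+=\max(S,0)$. This holds at almost every time at which $\psi>0$. By (b), the integral of the right hand side up to $\eta_2$ is at most $z_1^3\varphi_2$, where $\varphi_2=\varphi(\eta_2)$.

To integrate Eq.~(\ref{key}), choose any $\beta>0$ and consider the excess of the apparent speed $D'$ over $\cosh\beta$:
\begin{equation}
f=(\cosh\psi-\cosh\beta)_+,\qquad 2I=\int_{\eta_1}^{\eta_2}f\,d\eta .
\end{equation}
With $\tau_{12}=\eta_2-\eta_1$, property (c) gives
\begin{equation}
D(\eta_2)\le\tau_{12}\cosh\beta+2I .
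\label{excess}
\end{equation}
In bounding $I$ we may suppose $I>0$. Let $\eta_*$ divide the integral into equal halves, so that $D(\eta_*)\ge I$. Define
\begin{equation}
W=\int_0^{\psi}\frac{(\cosh q-\cosh\beta)_+}{\sinh^2q}\,dq,\qquad
0\le W\le\left[\frac{\cosh\beta\cosh q-1}{\sinh q}\right]_\beta^\infty=e^{-\beta}.
\end{equation}
Then $f=fS+\ell W'/(3a)$ almost everywhere, where $fS$ is taken to vanish when $f$ does. Hence
\begin{equation}
I\le\frac\ell3\int_{\eta_*}^{\eta_2}\frac{W'}{a}\,d\eta+\int_{\eta_*}^{\eta_2}fS_+\,d\eta .
\label{split}
\end{equation}

Consider the first term. The function $W$ may be discontinuous, for instance where one family of geodesics overtakes another. However, $W$ is a nondecreasing Lipschitz function of $\cosh\psi$. By (c), adding a multiple of $\eta$ therefore makes it nondecreasing in time, and so $W'd\eta\le dW$ as measures. Since $1/a$ is nonincreasing, integration by parts gives
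\begin{equation}
\int_{\eta_*}^{\eta_2}\frac{W'}{a}\,d\eta
\le\left[\frac Wa\right]_{\eta_*}^{\eta_2}-\int_{\eta_*}^{\eta_2}W\left(\frac1a\right)'d\eta
\le\frac{e^{-\beta}}{a(\eta_*)}\le\frac{e^{-\beta}}{a_1}.
\label{first}
\end{equation}

For the second term we use the identity
\begin{equation}
\sinh^2\psi-2e^\beta(\cosh\psi-\cosh\beta)=(\cosh\psi-e^\beta)^2 ,
\end{equation}
which shows that $f/\sinh^2\psi\le e^{-\beta}/2$. Where $f>0$ we also have $D'>e^\beta/2$. With all integrals taken over the part of $[\eta_*,\eta_2]$ on which $f>0$, it follows that
\begin{equation}
\int\frac{f^2\,d\eta}{D^2\sinh^4\psi}\le\frac{e^{-3\beta}}{2}\int\frac{D'\,d\eta}{D^2}\le\frac{e^{-3\beta}}{2I}.
\end{equation}
H\"older's inequality and Eq.~(\ref{key}) now give
\begin{align}
\int fS_+\,d\eta
&\le\left(\int D^2\sinh^4\!\psi\,S_+^3\,d\eta\right)^{1/3}
\left(\int f\,d\eta\right)^{1/3}
\left(\int\frac{f^2\,d\eta}{D^2\sinh^4\psi}\right)^{1/3}\nonumber\\
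&\le z_1e^{-\beta}\left(\varphi_2/2\right)^{1/3}.
\label{second}
\end{align}

Inserting Eqs.~(\ref{first}) and (\ref{second}) in Eq.~(\ref{split}), we have $2I\le\zeta e^{-\beta}$ with $\zeta=z_1[\frac23+(4\varphi_2)^{1/3}]$. The choice $e^{2\beta}=1+2\zeta/\tau_{12}$ in Eq.~(\ref{excess}) yields $D(\eta_2)\le\tau_{12}e^\beta$, that is,
\begin{equation}
D^2(\eta_1,\eta_2)\le\tau_{12}^2+2\tau_{12}\,\frac{\ell}{a_1}\left[\frac23+(4\varphi_2)^{1/3}\right].
\label{withphi}
\end{equation}

It remains to eliminate the emission rapidity. By Eq.~(\ref{emit}), a large rapidity means that the horizon shrinks very quickly as the emission is delayed, and this cannot go on for long. Let $\eta$ now denote the emission time, and let $\varphi$ be the emission rapidity of a longest curve from $\eta$ to $\eta_f$. With $z_i=\ell/a_i$, define the decreasing function
\begin{equation}
X(\eta)=\frac{D^2(\eta,\eta_f)-\tau^2}{2\tau z_i}-\frac23 .
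\end{equation}
Since $\eta_f-\eta\le\tau$ and $a(\eta)\ge a_i$, Eq.~(\ref{withphi}) implies $X^3\le4\varphi$.

Put $X_1=X(\eta_i+\delta)$ and suppose that $X_1^3>4\ln3$. On $[\eta_i,\eta_i+\delta]$ we then have $D>\tau$ and $X^2>(4\ln3)^{2/3}>8/3$. Equation (\ref{emit}) gives, almost everywhere on this interval,
\begin{equation}
-X'=\frac{D\cosh\varphi}{\tau z_i}\ge\frac{e^{X^3/4}}{2z_i},
\qquad\hbox{so that}\qquad
\left(e^{-X^3/4}\right)'\ge\frac{3X^2}{8z_i}\ge\frac1{z_i}.
\end{equation}
Integration gives $e^{-X_1^3/4}\ge\delta/z_i$. In all cases, therefore, $X_1^3\le4\ln\max(3,z_i/\delta)$. This is Eq.~(\ref{main}), and the proof is complete.

\section{Physical Scenario}
\label{sec:physical}

We now apply the bound to our universe. For numerical estimates we relate the brane parameters to the reduced Planck mass by $M_4^2=M_5^3\ell$, while leaving the bulk arbitrary. We take $H\le M_5$ after $t_i$ and allow signals to leave at any time later than $t_i+M_5^{-1}$. Then $\ell/(a_i\delta)\le eM_5\ell$. Laboratory tests of gravity require $\ell\lesssim0.1$~mm in the model of Ref.~\cite{rs}. In that range $M_5\ell\le1.2\times10^{20}$, and so $C<6.5$.

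Firstly, we can say how much expansion a solution by shortcuts needs. With the values in Eq.~(\ref{sizes}), the condition $D\ge L_o$ requires
\begin{equation}
\frac{\ell}{a_i}\ge\frac{L_o^2-\tau^2}{2C\tau}\simeq\frac{350\ {\rm Gpc}}{C}.
\label{criterion}
\end{equation}
The models of Section \ref{sec:example} satisfy (A1)--(A3), and by Eq.~(\ref{attain}) the same condition with $C=1$ is sufficient for them. (Delaying the emission by $M_5^{-1}$ changes $a$ there by only a part in $10^3$.) The necessary and the sufficient values of $\ln(1/a_i)$ differ by $\ln C<1.9$. In physical terms, the region we now observe must initially have had a radius below about $\ell/4$, and a radius of about $\ell/25$ is enough in those models.

Secondly, no allowed bulk rescues the adiabatic hot big bang. Suppose that standard model radiation starts with density at most $M_5^4$ and conserves its entropy. Then $1/a_i\le5.3\times10^{12}\,M_5/{\rm GeV}$, or
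\begin{equation}
\frac{\ell}{a_i}\le4\ {\rm pc}\left(\frac{\ell}{0.1\ {\rm mm}}\right)^{2/3}.
\end{equation}
Equation (\ref{main}) implies $D\le\tau+C\ell/a_i$. For $\ell\le0.1$~mm, shortcuts therefore add less than $30$~pc to a horizon of $280$~Mpc. To meet Eq.~(\ref{criterion}) from such an initial state, the comoving entropy would have to grow by more than $10^{30}$.

One might hope that a bulk other than AdS would evade the laboratory limit on $\ell$. If we impose only the nucleosynthesis condition $\sigma\ge(1\ {\rm MeV})^4$, then $\ell\le1.2\times10^9$~m, $\ell/a_i\le2.1$~Gpc and $C<7.2$. Even this gives $D<3$~Gpc. The negative conclusion reached in Ref.~\cite{cl} for empty AdS thus extends to arbitrary bulk fields and moving hidden branes.

Thirdly, the shortcuts hide themselves at late times, with no need to switch off any coupling. Consider a source at scale factor $a_1$, when $\ell H\ll1$. Choose $\eta_i$ just before the emission, so that $\delta=\ell/(3a_i)$. Then $C<2.31$, and
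\begin{equation}
D(\eta_1,\eta_f)-(\eta_f-\eta_1)\le\left(C+\tfrac13\right)\frac{\ell}{a_i}<\frac{3\ell}{a_1}.
\end{equation}
For $\ell\le0.1$~mm, a gravitational wave can lead light by at most about $10^{-12}$~s$/a_1$, however far it has traveled. A similarly microscopic advance was found for a particular brane in empty AdS in Ref.~\cite{ns}.

Fourthly, the bound identifies what each earlier construction with a large gain relies on. In Eq.~(\ref{cfmetric}) our brane has $\kappa^2\rho/6=k$, so (A3) holds with $\ell=1/k$. The Israel conditions at $u=L$, however, give $\rho+P=-2k/\kappa^2<0$. Whenever the gain $e^{kL}$ exceeds what Eq.~(\ref{main}) permits, no other bulk obeying (A1) can reproduce it for the same brane without violating the null energy condition somewhere. Asymmetrically warped bulks with a naked singularity \cite{ceg} violate (A1) once signals can reach the singularity and return. The brane of Ref.~\cite{greene} is not a reflection plane and has $H=\rho=0$.

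The induced gravity model of Ref.~\cite{lue} does satisfy our assumptions, if $\rho$ and $P$ include the induced Einstein tensor. In that model $\kappa^2\rho/6=H$, so $\ell=1/(2H_f)$ is of cosmological size. Equation (\ref{main}) then allows $D/\tau\sim(a_f/a_i)^{1/2}$, which is the scaling found there.

Finally, we note what has not been shown. We do not know whether the logarithm in $C$ can be removed. The bound does not cover inhomogeneous bulks, several extra dimensions, or a visible brane whose tension is negative enough to violate (A3). Our example, like that of Ref.~\cite{cf}, establishes causal contact only. We have not shown that the signals are strong enough to smooth out initial inhomogeneities, and we have not addressed flatness or the origin of density perturbations.

\section{Conclusion}
\label{sec:conclude}

Smooth geodesics through a fifth dimension can connect the whole last scattering surface of a homogeneous universe that did not inflate. An empty AdS bulk and a single brane suffice, with matter that obeys the dominant energy condition and stays below the Planck density. The price is a long decelerating era followed by reheating.

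That large expansion cannot be avoided by a better choice of bulk. Under (A1)--(A3), the focusing of light rays limits the horizon to $(\tau^2+2C\tau\ell/a_i)^{1/2}$, where $\ell$ is set by the tension of our own brane. Bulk fields, time dependence and hidden branes can together save fewer than two $e$-folds relative to our example.

\end{document}
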